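\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[authoryear,round]{natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}

\title{Can one long difference identify climate adaptation?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Climate damages depend on the gap between the long-run response to climate and the short-run response to weather. Comparing long-difference and fixed effects estimators does not recover this gap, and the available corrections require a law of motion for latent climate and a separable outcome model. We show that neither is needed. Suppose that climate is bounded and either shifts or exponentially tilts an unknown weather distribution. Then, under rank conditions, two years of outcomes and a weather record nonparametrically identify both responses and the extent of adaptation. The model allows fixed effects, arbitrary interactions between climate and weather, and a nonstationary, non-Markov climate that may depend on past weather. We verify identification for trends, latent autoregressions and climate normals, and construct a consistent estimator. Under trends of unknown form, average adaptation is identified even when each unit has its own response function. We also obtain an observable restriction that is equivalent to the absence of adaptation.
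\end{abstract}

\section{Introduction}

A farmer who expects a hot summer can change seeds, planting dates and irrigation. A farmer who is surprised by it cannot. Projections of climate damages therefore turn on the gap between the response to climate and the response to weather. Following \citet{dell2012} and \citet{burke2016}, this gap is commonly measured by comparing a long-difference (LD) estimator with a fixed effects (FE) estimator. \citet{gps2026}, henceforth GPS, show that this comparison does not measure it. When climate is latent, each estimand mixes the two responses, and the resulting test may have no power. GPS conclude that quantifying adaptation calls for a model of the climate process. They also stress the reliance of the approach on a separable outcome equation with homogeneous responses. This leaves a basic question open. Is adaptation identified at all if the researcher knows neither how climate evolves nor how it enters the outcome? We show that it is, and that two years of outcomes suffice.

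We first study an outcome that is an unknown function of latent climate and realized weather, plus unit and year effects. Besides one long difference, the researcher observes a weather record, such as the weather of earlier years. We specify no law of motion for climate. We instead assume that climate is bounded, contains no independent noise of its own, and acts by shifting or tilting an unknown weather distribution. Theorem \ref{thm:main}, our main result, gives the exact identified set. Under two rank conditions, the long-run response, the short-run response and the gain from adaptation are point identified. The same argument covers trends of unknown form, latent autoregressions and climate normals of unknown length, so the researcher need not choose among them. Examples show why boundedness, the no-noise condition and the rank conditions are needed.

We then let every unit have its own response function, arbitrarily related to its climate. With such heterogeneity, GPS find that the LD estimand is both contaminated and variance-weighted. When climate follows a trend of unknown form, we identify the unweighted average gain from adaptation (Theorem \ref{thm:het}).

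Finally, we turn to estimation and testing. We construct a consistent estimator that uses no averaging window and no climate specification (Theorem \ref{thm:est}). We also replace the LD--FE comparison with a restriction that is equivalent to no adaptation (Corollary \ref{cor:test}). In the linear model of GPS, an observable first stage takes the place of the rank and no-noise conditions. For every bounded climate process with such a first stage and independent shocks, the extent of adaptation is identified up to finitely many values, and it is point identified if shocks are unbounded (Theorem \ref{thm:lin}).

This paper contributes to the literature on measuring adaptation. One approach constructs climate from weather with a chosen filter or time series model \citep{bento2023,gospodinov2025}. Others use data on forecasts or beliefs \citep{shrader2023,bonhomme2023}, or restrictions derived from optimizing behavior \citep{deryugina2017,lemoine2018,merel2021}. \citet{ng2026} show that averaging and differencing struggle to isolate climate when its trend is weak. To our knowledge, ours is the first nonparametric point identification result for adaptation in which climate is latent and its dynamics are unspecified.

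Our problem is also related to measurement error in panels. \citet{griliches1986} instrument a difference with the regressor from other periods, and our formula for the linear long-run response is theirs. \citet{wilhelm2015}, building on \citet{hu2008}, identifies a nonparametric regression with fixed effects and a mismeasured regressor. In those models the error is excluded from the outcome. Here that would mean that weather shocks have no effect. \citet{hu2012} allow observed variables to feed back into a latent state, under a Markov assumption that we do not impose. \citet{chernozhukov2013} allow unrestricted response heterogeneity when regressors are observed.

The closest technical antecedent is \citet{gassiat2022}. They use Hadamard factorization to separate a light-tailed signal with dependent coordinates from additive noise of unknown distribution. The shift case of Theorem \ref{thm:main}(i) is a conditional version of their theorem, and its proof follows their idea. We add the tilt case, in which shocks depend on climate, and the identification of a nonseparable outcome with fixed effects and feedback. Their estimator searches over a prespecified closed class of signals satisfying their dependence condition. Ours needs no such class.

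\section{Identification of long- and short-run responses}

In this section, we introduce the model and state the main result. We then examine its conditions and extend it to heterogeneous responses. All proofs are in the Appendix.

\subsection{Setup}

Outcomes are observed in two years $s<t$ for units drawn from a common population. Let $x_{ir}\in\R^k$ be a vector of weather variables in year $r$, let $c_{ir}\in\R^k$ be latent climate, and let $w_{ir}=x_{ir}-c_{ir}$ be the weather shock. The outcome is
\begin{equation}\label{eq:model}
y_{ir}=g(c_{ir},x_{ir})+\alpha_i+\lambda_r+\varepsilon_{ir},\qquad r\in\{s,t\},
\end{equation}
where $g$ is unknown and $\alpha_i$ is unrestricted. The first argument of $g$ captures all adjustments made in anticipation of the weather. The model of GPS is the special case $k=1$ with
\begin{equation}\label{eq:linear}
g(c,x)=\theta_Lc+\theta_S(x-c).
\end{equation}

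We drop the index $i$, let $\Delta$ denote year $t$ minus year $s$, and put $\lambda=\lambda_t-\lambda_s$. The researcher also observes a random vector $Z$, the \emph{weather record}. Its leading example is weather before year $s$. If weather does not feed back into climate, $Z$ can include any years other than $s$ and $t$. No outcomes are needed for those years.

\begin{assumption}\label{a:exog}
$\Delta y$, $g(c_s,x_s)$ and $g(c_t,x_t)$ are integrable, and $E[\Delta\varepsilon|Z,x_s]=0$.
\end{assumption}

\begin{assumption}\label{a:climate}
There is a family of distributions $P(\cdot|c)$ with mean $c$ such that
\[
x_s\,|\,(Z,c_s)\sim P(\cdot|c_s),\qquad x_t\,|\,(Z,x_s,c_t)\sim P(\cdot|c_t).
\]
\end{assumption}

The moment condition in Assumption \ref{a:exog} follows from strict exogeneity of weather. Assumption \ref{a:climate} says that climate determines the distribution from which weather is drawn. It leaves the evolution of climate free. In particular, $c_t$ may depend on $x_s$ and on information that the researcher never sees.

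The next assumption restricts how this distribution varies with climate. For a probability measure $\nu$ on $\R^k$, define two families $P_\nu^u$, indexed by $u\in\mathcal U$, each with a weight function $\rho$.
\begin{itemize}
\item \emph{Shift.} $P_\nu^u$ is the law of $u+v$, where $v\sim\nu$. Here $\mathcal U=\R^k$ and $\rho=1$.
\item \emph{Tilt.} $P_\nu^u(dx)=e^{u\cdot x}\nu(dx)/M(u)$, where $M(u)=\int e^{u\cdot x}\nu(dx)$. Here $\mathcal U$ is the interior of $\{M<\infty\}$ and $\rho=1/M$.
\end{itemize}

\begin{assumption}\label{a:family}
The family $P(\cdot|c)$ is either the shift family of an unknown $\nu$ with finite mean or the tilt family of an unknown $\nu$ with a Lebesgue density. The researcher knows which case applies. The indices $u_s,u_t$ defined by $P(\cdot|c_r)=P_\nu^{u_r}$ lie in some compact subset of $\mathcal U$.
\end{assumption}

In both cases $u$ and $c$ determine each other. The shift case has i.i.d.\ additive shocks, as in the analytical examples of GPS. The tilt case lets the variance and skewness of weather change with climate, which suits variables such as degree days. If $x$ includes squared temperatures, it also lets climate move means and variances separately. The bound on climate need not be known, and weather may be unbounded.

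The last assumption draws the line between climate and weather. For $\zeta\in\C^k$, let
\begin{equation}\label{eq:F}
F_z(\zeta)=E\big[\rho(u_s)e^{\zeta\cdot u_s}\,\big|\,Z=z\big].
\end{equation}

\begin{assumption}[No noise in climate]\label{a:noise}
There is no $\zeta\in\C^k$ such that $F_Z(\zeta)=0$ a.s.
\end{assumption}

In the shift case, this rules out $c_s=c^0+v$ with $v$ nondegenerate and independent of $(Z,c^0)$, because the moment generating function of a bounded nondegenerate variable has a complex zero. Such a $v$ is counted as weather. The assumption is a one-sided analogue of condition H2 in \citet{gassiat2022}.

\subsection{Definitions: long-run response, adaptation, and rank conditions}

The \emph{long-run response function} and the \emph{gain from adaptation} are
\[
L(c)=\int g(c,x)P(dx|c),\qquad A(c,c')=\int\big[g(c',x)-g(c,x)\big]P(dx|c').
\]
If climate moves from $c$ to $c'$, the long-run effect is $L(c')-L(c)$. The short-run effect, on a unit that remains adapted to $c$, is $L(c')-L(c)-A(c,c')$. Under Eq.\ \eqref{eq:linear}, $A(c,c')=(\theta_L-\theta_S)(c'-c)$.

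A \emph{structure} specifies all functions and latent variables above. A feature is \emph{identified} if it is the same in all structures that satisfy the maintained assumptions and generate the observed law of $(Z,x_s,x_t,\Delta y)$. Let $\cN$ be the set of functions $d$ such that $d(c_s,x_s)$ and $d(c_t,x_t)$ are integrable and
\begin{equation}\label{eq:null}
E\big[d(c_t,x_t)-d(c_s,x_s)\,\big|\,Z,x_s\big]\ \text{ is a.s.\ constant.}
\end{equation}
Write $\bar d(c)=\int d(c,x)P(dx|c)$. Fixed effects absorb any constant added to $g$. We therefore call $\cN$ \emph{trivial} if every $d\in\cN$ satisfies $d(c_s,x_s)=\bar d(c_t)=\kappa$ a.s.\ for some constant $\kappa$.

We use two rank conditions, for relevance and completeness. They concern integrable functions and are imposed only on the true structure.
\begin{itemize}
\item[(R)] If $E[D(c_t)-D(c_s)|Z]$ is a.s.\ constant, then $D(c_s)=D(c_t)=\kappa$ a.s.\ for a constant $\kappa$.
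\item[(C)] If $E[b(c_s)|Z]=0$ a.s., then $b(c_s)=0$ a.s.
\end{itemize}
Condition (R) requires the record to predict changes in climate. Condition (C) is the usual completeness condition \citep{newey2003}. It implies Assumption \ref{a:noise}, since $\rho(u)e^{\zeta\cdot u}$ never vanishes.

\subsection{What does one long difference identify?}

\begin{theorem}\label{thm:main}
Suppose that Eq.\ \eqref{eq:model} and Assumptions \ref{a:exog}--\ref{a:noise} hold.
\begin{enumerate}[(i)]
\item The family $P(\cdot|c)$ and the laws of $(Z,c_s,x_s)$ and $(Z,x_s,c_t,x_t)$ are identified.
\item The identified set for $g$ is exactly $g+\cN$.
\item Under (R), $\lambda$ is identified, and $L$ is identified up to one additive constant at almost all climates of both years.
\item Under (R) and (C), $\cN$ is trivial. Hence $g$ is identified at almost all values of $(c_s,x_s)$, up to the same constant as $L$.
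\end{enumerate}
\end{theorem}

The constant cancels from all effects. If $\cN$ is trivial, the long-run effect, the short-run effect and $A(c,c')$ are therefore point identified for almost every initial climate $c$ and final climate $c'$. The last two require the overlap condition $P(\cdot|c')\ll P(\cdot|c)$. This always holds in the tilt case, and it holds in the shift case if $\nu$ has a positive density.

The proof has three steps. First, given $Z=z$, the characteristic function of weather (shift) or its density (tilt) equals $F_z$ times a factor that does not depend on $z$. Since climate is bounded, $F_z$ is essentially determined by its complex zeros. Since the $F_z$ share no zero, nothing but a change of origin can be moved from one factor to the other.

Second, conditioning the long difference on the record averages out both weather shocks:
\begin{equation}\label{eq:step2}
E[\Delta y|Z]=\lambda+E[L(c_t)|Z]-E[L(c_s)|Z].
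\end{equation}
This determines $L$. Third, we add the weather of the first year to the conditioning set:
\begin{equation}\label{eq:step3}
E[g(c_s,x_s)|Z,x_s]=\lambda+E[L(c_t)|Z,x_s]-E[\Delta y|Z,x_s].
\end{equation}
The right side is now known, including any feedback from $x_s$ to $c_t$, and variation in $Z$ recovers $g$. The joint law of $c_s$ and $c_t$ appears in neither equation. This is why no law of motion is needed.

\begin{remark}[Covariates and backward-looking agents]\label{rem:cov}
The theorem can be applied conditionally on time-invariant covariates, so $\nu$ and $g$ may differ across regions. The outcome may also depend on observed predetermined variables $q_r$, such as lagged weather or a trailing normal that agents use in place of the true mean. Suppose that $q_s$ is part of $Z$ and that the second condition in Assumption \ref{a:climate} holds with $q_t$ added to the conditioning set. The proof then applies with $(c_r,q_r)$ in place of $c_r$ in $g$, $L$, $\cN$, (R) and (C).
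\end{remark}

\subsection{Which climate processes are covered?}

Call a random vector \emph{regular} if it has a density that is positive on a connected open set and zero elsewhere. Let $\cR$ be a finite set of years excluding $s$ and $t$, and write $c_\cR=(c_r)_{r\in\cR}$. We say that \emph{climate is exogenous with record years $\cR$} if $Z=(x_r)_{r\in\cR}$, the bound in Assumption \ref{a:family} holds in all years, and, given the climate path, the $x_r$ are independent with laws $P(\cdot|c_r)$.

\begin{proposition}\label{prop:examples}
Suppose that Assumptions \ref{a:exog}--\ref{a:family} hold and that the laws of $c_s$ and $c_t$ are not mutually singular. Then Assumption \ref{a:noise} holds and $\cN$ is trivial in each of the following cases.
\begin{enumerate}[(i)]
\item \emph{Trends of unknown form.} Climate is exogenous with record years $\cR$, and $(c_s,c_t)$ is regular and is a function of $c_\cR$.
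\item \emph{Latent autoregression or random walk.} Climate is scalar and exogenous with record years $\{s+1,t+1\}$, where $t\geq s+2$. It follows $c_{r+1}=\beta c_r+v_{r+1}$ with $\beta\neq0$, where $c_s,v_{s+1},\dots,v_{t+1}$ are independent and regular.
\item \emph{Feedback from weather.} $c_s$ is a function of $Z$, $c_t$ is a function of $(Z,x_s)$, and $(c_s,x_s,c_t)$ is regular.
\end{enumerate}
\end{proposition}

The researcher needs to know neither the functions involved nor which case applies. Case (i) includes linear trends with a bounded, regular intercept and slope, given any two record years. It also includes polynomial trends and factor models, given enough record years to determine the loadings. Case (iii) includes $m$-year normals with unknown $m\geq2$. To see this, take $t=s+1$, bounded regular additive shocks, and a bounded regular record covering the previous $m$ years or more. Then $(c_s,x_s,c_t)$ is an invertible linear function of the regular vector $(c_s,x_{s-m},w_s)$.\footnote{The pure unit root $c_r=x_{r-1}$ violates (R), since past weather does not predict its changes. With bounded weather and $t=s+1$, Theorem \ref{thm:main}(i) still reveals that climate is lagged weather. Under strict exogeneity, $\theta_L$ and $\theta_S$ then follow by regression.}

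\subsection{Can the conditions be dropped?}

\begin{proposition}\label{prop:sharp}
\begin{enumerate}[(i)]
\item If boundedness is dropped from Assumption \ref{a:family}, then $\theta_L-\theta_S$ is not identified in the linear model, even among structures satisfying (R) and (C).
\item If Assumption \ref{a:noise} is dropped, then $\theta_L-\theta_S$ need not be identified, even when the true structure satisfies (R) and (C).
\item Maintain Assumptions \ref{a:exog}--\ref{a:noise}, with a positive density for $\nu$ in the shift case. If (C) fails for a bounded $b$, then $\cN$ is not trivial.
\item Maintain Assumptions \ref{a:exog}--\ref{a:noise} and (C), and let $c_t$ be independent of $Z$ given $(c_s,x_s)$. If (R) fails for a bounded $D$, then $\cN$ is not trivial.
\end{enumerate}
\end{proposition}

The example behind part (i) is Gaussian, as in \citet{reiersol1950}. Parts (iii) and (iv) show that the rank conditions are close to necessary. We do not claim that shifts and tilts are the only families for which Theorem \ref{thm:main} holds.

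\subsection{Heterogeneous responses}

Now let each unit have its own response function $g_i=G(\cdot,\cdot,\eta_i)$, where $G$ is unknown and $\eta_i$ is a latent type of any dimension that absorbs $\alpha_i$:
\begin{equation}\label{eq:het}
y_{ir}=g_i(c_{ir},x_{ir})+\varepsilon_{ir}.
\end{equation}
As in the heterogeneous model of GPS, there are no year effects. Define $L_i$ and $A_i$ from $g_i$ as before. The dependence between $\eta_i$ and the climate path is unrestricted.

\begin{theorem}\label{thm:het}
Suppose that Eq.\ \eqref{eq:het}, Assumption \ref{a:exog} (with $g_i$ for $g$) and Assumption \ref{a:family} hold. Suppose further that, conditionally on $\eta_i$, climate is exogenous with record years $\cR$, where $\nu$ and the bound do not depend on $\eta_i$. Let $(c_s,c_t)$ be an unknown function of $c_\cR$. Then the following are identified whenever the expectations exist.
\begin{enumerate}[(i)]
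\item The law of $(c_\cR,c_s,c_t)$ and the average long-run effect $E[L_i(c_t)-L_i(c_s)|c_\cR]$.
\item The average gain from adaptation $E[A_i(c_s,c_t)|c_\cR]$, provided $P(\cdot|c_t)\ll P(\cdot|c_s)$ a.s.
\item $E[\theta_{L,i}]$ and $E[\theta_{S,i}]$, if $k=1$, $g_i(c,x)=\theta_{L,i}c+\theta_{S,i}(x-c)+\alpha_i$, $\nu$ is nondegenerate and $c_t\neq c_s$ a.s.
\end{enumerate}
\end{theorem}

Part (iii) is the correlated random coefficient model in Remark 2.2 of GPS. The averages recovered here involve neither contamination nor variance weights.

\section{Estimating and testing adaptation}

\subsection{A consistent estimator}

Fitting the model to the data is not enough for consistency. Assumption \ref{a:noise} is not preserved under limits, so fitted structures can drift toward one that counts part of the weather as climate. Doing so adds zeros to $F_z$. We therefore choose, among structures that fit, one that minimizes a weighted count of zeros.

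Suppose that known compact boxes $\mathcal Z$, $\mathcal K$ and $\mathcal V$ contain $Z$, the indices $u_r$ and the support of $\nu$, respectively. Put $\mathcal X=\mathcal K+\mathcal V$ in the shift case and $\mathcal X=\mathcal V$ in the tilt case. Suppose also that $(g,\lambda)$ lies in a known compact set $\mathcal G\subset C(\mathcal X^2)\times\R$, such as one defined by bounds and a Lipschitz constant.

Let $\Theta$ consist of all $\vartheta=(\nu,Q,g,\lambda)$ such that $\nu$ is a probability measure on $\mathcal V$, $(g,\lambda)\in\mathcal G$, and $Q$ is a law for $(Z,u_s,x_s,u_t,x_t)$ on these boxes under which
\begin{equation}\label{eq:Theta}
x_s\,|\,(Z,u_s)\sim P_\nu^{u_s},\qquad x_t\,|\,(Z,x_s,u_t)\sim P_\nu^{u_t}.
\end{equation}
Neither Assumption \ref{a:noise} nor a rank condition is imposed on $\Theta$. With $c_r$ the mean of $P_\nu^{u_r}$, define
\[
\psi_\vartheta(\xi)=\Big(E_Q\big[e^{\ii\xi\cdot(Z,x_s,x_t)}\big],\ E_Q\big[\{g(c_t,x_t)-g(c_s,x_s)+\lambda\}e^{\ii\xi\cdot(Z,x_s,0)}\big]\Big).
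\]
Let $\hat\psi$ be the sample analogue, with $\Delta y$ in place of the term in braces. Let $\|\cdot\|$ be the $L^2$ norm for standard normal $\xi$. With $\gamma$ the standard Gaussian measure on $\C^k$, define
\[
f_\vartheta(\zeta)=\frac{E_Q[\rho(u_s)e^{\zeta\cdot u_s}]}{E_Q[\rho(u_s)]},\qquad J(\vartheta)=\int\log|f_\vartheta(\zeta)|\,\gamma(d\zeta).
\]
The functional $J$ is a Gaussian version of the logarithmic Mahler measure. By Jensen's formula, it is a weighted count of the zeros of $f_\vartheta$. Our estimator is
\[
\hat\vartheta\in\arg\min\big\{J(\vartheta):\vartheta\in\Theta,\ \|\hat\psi-\psi_\vartheta\|\leq a_n\big\},\qquad a_n\to0,\quad \sqrt n\,a_n\to\infty.
\]

\begin{theorem}\label{thm:est}
Suppose that Eq.\ \eqref{eq:model}, Assumptions \ref{a:exog}--\ref{a:noise} and the compactness conditions above hold. Suppose further that $\cN$ is trivial, $E[(\Delta y)^2]<\infty$, and the $n$ units are i.i.d. Then $\hat\vartheta$ exists with probability approaching one, and there are scalars $\hat\kappa$ such that the following hold in probability.
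\begin{enumerate}[(i)]
\item $\hat\lambda\to\lambda$, and $\hat g-\hat\kappa\to g$ uniformly on the support of $(c_s,x_s)$.
\item For $r\in\{s,t\}$, the law of $(c_r,x_r,\hat L(c_r)-\hat\kappa)$ under $\hat\vartheta$ converges weakly to the true law of $(c_r,x_r,L(c_r))$.
\end{enumerate}
\end{theorem}

The theorem gives no rate of convergence. Rates in deconvolution with unknown noise are logarithmic in the worst case \citep{gassiat2022}.

\subsection{A test by equivalence}

GPS point out that equality of the LD and FE estimands follows from no adaptation but does not imply it. The next restriction is both necessary and sufficient. It does not use Assumption \ref{a:family} or \ref{a:noise}, so climate may be unbounded and may affect the weather distribution in any way.

\begin{corollary}\label{cor:test}
Suppose that Eq.\ \eqref{eq:model}, Assumptions \ref{a:exog}--\ref{a:climate}, (R) and (C) hold. For any $f$ with $f(x_s)$ and $f(x_t)$ integrable, the following are equivalent.
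\begin{enumerate}[(i)]
\item $E[\Delta y-f(x_t)+f(x_s)|Z,x_s]$ is a.s.\ constant.
\item For some $\kappa$, $g(c_s,x_s)=f(x_s)+\kappa$ and $L(c_t)=\int f(x)P(dx|c_t)+\kappa$ a.s.
\end{enumerate}
\end{corollary}

Statement (ii) is the absence of adaptation: one function of realized weather describes the response at every initial climate and also gives the long-run outcome at every final climate. Testing it thus amounts to testing whether any $f$ satisfies (i), which involves only observables.

\subsection{The linear model}

In the linear model we can dispense with (R), (C) and Assumption \ref{a:noise}. Let $\delta=\theta_L-\theta_S$. The \emph{width} of a distribution is the length of the smallest interval containing its support.

\begin{theorem}\label{thm:lin}
Suppose that Eqs.\ \eqref{eq:model}--\eqref{eq:linear} and Assumptions \ref{a:exog}--\ref{a:climate} hold, with finite second moments and $Var(w_s)>0$. Suppose further that $Cov(h,\Delta x)\neq0$ for some square-integrable $h=h(Z)$.
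\begin{enumerate}[(i)]
\item $\theta_L=Cov(h,\Delta y)/Cov(h,\Delta x)$ and $Cov(x_s,\Delta y-\theta_L\Delta x)=\delta\,Var(w_s)$.
\end{enumerate}
Now also maintain the shift case of Assumption \ref{a:family}.
\begin{enumerate}[(i)]
\setcounter{enumi}{1}
\item If $w_s$ is unbounded, then $\delta$ is point identified.
\item If $w_s$ is bounded, let $N$ be the greatest common divisor of the multiplicities of the complex zeros of its moment generating function. Let $\ell$ be the essential infimum of the width of $c_s$ given $Z$, divided by the width of $w_s$. The identified set for $\delta$ is contained in
\[
\{N\delta/j:\ j\text{ an integer},\ 1\leq j\leq N(1+\ell)\}.
\]
In particular, $\delta$ is point identified if $N=1$ and $\ell<1$.
\end{enumerate}
\end{theorem}

Part (i) can be compared with Corollary 2.2 of GPS, in which $\delta$ is multiplied by a factor that can be zero. Here the factor is $Var(w_s)>0$. Under i.i.d.\ sampling with fourth moments, both sample analogues are root-$n$ asymptotically normal by the delta method. A $t$-test of the second covariance is therefore consistent against every $\delta\neq0$ and recovers its sign.

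In part (iii), $\ell<1$ says that for some records the range of possible climates is narrower than the range of weather shocks. The condition $N=1$ holds as soon as one zero is simple, as with uniform shocks.

\section{Implications for empirical practice}

\noindent\textbf{Weather from other years removes the contamination that averaging leaves behind}. A finite averaging window retains some weather variation, whereas the conditional expectation in Eq.\ \eqref{eq:step2} removes it exactly. In the linear model this amounts to instrumenting the long difference, for example with an earlier change in weather. Weather records often extend well beyond outcome panels.

\bigskip
\noindent\textbf{The assumptions to defend concern the distribution of weather given climate}. Researchers need not choose between trends, normals and autoregressions. They do need to argue that climate is bounded and shifts or tilts a distribution common to comparable units. They also need a record informative enough for the rank conditions, and conditions of this kind are in general not testable \citep{canay2013}. If agents respond to a trailing normal that differs from the mean of weather, it should enter as in Remark \ref{rem:cov}.

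\bigskip
\noindent\textbf{Detecting adaptation requires less than measuring it}. Corollary \ref{cor:test} and Theorem \ref{thm:lin}(i) place no restriction on the shape of the weather distribution. In the linear model, their rank condition is a first stage that can be checked with weather data alone.

\bigskip
\noindent\textbf{Identification does not guarantee precision}. When climate changes similarly across units, the first stage will be weak and inference should allow for this. The nonparametric problem is ill-posed, and we have studied neither the computation nor the finite-sample behavior of $\hat\vartheta$. Applications will usually parametrize $g$ and $\nu$. Theorem \ref{thm:main} gives conditions under which identification does not rest on that parametrization.

\newpage
\appendix
\begin{center}\Large Supplementary Appendix\end{center}

\section{Proofs of the identification results}

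Tildes denote a second structure, and $\varphi$ denotes a characteristic function. We use two standard facts.
\begin{itemize}
\item[(F1)] An entire function on $\C^m$ that vanishes on a subset of $\R^m$, or of $\ii\R^m$, of positive Lebesgue measure is identically zero.
\item[(F2)] Let two nonzero entire functions of $\omega\in\C$ be bounded by $Ke^{K|\omega|}$ for some $K$ and have the same zeros with multiplicities. By Hadamard's factorization theorem, their ratio is $e^{a+b\omega}$.
\end{itemize}

\subsection{Two lemmas}

\begin{lemma}\label{lem:unmix}
Fix $\nu$ as in Assumption \ref{a:family}. Let $U=(u_1,\dots,u_m)$ have entries in a compact subset of $\mathcal U$, and let $B$ be integrable. Given $(U,B)$, let $X=(x_1,\dots,x_m)$ have independent entries with laws $P_\nu^{u_j}$. Then the signed measure $E[B1\{X\in\cdot\}]$ determines $E[B1\{U\in\cdot\}]$. In particular, $E[B|X]=0$ implies $E[B|U]=0$.
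\end{lemma}

\begin{proof}
The function $\Gamma(\zeta)=E[B\prod_j\rho(u_j)\,e^{\zeta\cdot U}]$ is entire. In the shift case, the first measure has Fourier transform $\Gamma(\ii\xi)\prod_j\varphi_\nu(\xi_j)$, and $\varphi_\nu\neq0$ near the origin. In the tilt case, it has density $\Gamma$ with respect to $\nu^{\otimes m}$, which is absolutely continuous. In both cases (F1) shows that $\Gamma$ is determined. Now $\Gamma(\ii\xi)$ is the Fourier transform of the second measure weighted by the known positive function $\prod_j\rho(u_j)$.
\end{proof}

\begin{lemma}\label{lem:divide}
Suppose that Assumptions \ref{a:climate}--\ref{a:noise} hold. Let the law of $(Z,x_s)$ also be generated by $x_s|(Z,\tilde u_s)\sim P_{\tilde\nu}^{\tilde u_s}$, where the family is of the same type and $\tilde u_s$ lies in a compact subset of $\tilde{\mathcal U}$. The second structure need not satisfy Assumption \ref{a:noise}, and $\tilde\nu$ need not have a density.
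\begin{enumerate}[(i)]
\item There is an entire function $H$ such that $\tilde F_z=HF_z$ for almost every $z$.
\item If $H$ has no zeros, then for some $b\in\R^k$ we have $P_{\tilde\nu}^{u+b}=P_\nu^u$ for all $u\in\mathcal U=\tilde{\mathcal U}-b$, and $(Z,\tilde u_s-b)$ has the law of $(Z,u_s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For all $z$ in a set $\mathcal Z_0$ of probability one, $F_z$ and $\tilde F_z$ are Laplace transforms of compactly supported positive measures, and the two conditional laws of $x_s$ agree. That is,
\begin{equation}\label{eq:factor}
F_z(\ii\xi)\varphi_\nu(\xi)=\tilde F_z(\ii\xi)\varphi_{\tilde\nu}(\xi)\ \ \text{(shift)},\qquad
F_z(x)\nu(dx)=\tilde F_z(x)\tilde\nu(dx)\ \ \text{(tilt)}.
\end{equation}
For $z,z'\in\mathcal Z_0$, multiply Eq.\ \eqref{eq:factor} by $\tilde F_{z'}$ and subtract the same equation with $z$ and $z'$ exchanged. This shows that $F_z\tilde F_{z'}-F_{z'}\tilde F_z$ vanishes near zero on $\ii\R^k$ (shift) or $\nu$-almost everywhere (tilt). By (F1),
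\begin{equation}\label{eq:cross}
F_z\tilde F_{z'}=F_{z'}\tilde F_z\quad\text{on }\C^k.
\end{equation}
Given $\zeta_0\in\C^k$, Assumption \ref{a:noise} provides $z'\in\mathcal Z_0$ with $F_{z'}(\zeta_0)\neq0$. Define $H=\tilde F_{z'}/F_{z'}$ near $\zeta_0$. By Eq.\ \eqref{eq:cross}, these local definitions agree, and $\tilde F_z=HF_z$ for every $z\in\mathcal Z_0$.

(ii) Write $H=e^h$ with $h$ entire. Fix $z\in\mathcal Z_0$ and $\zeta\in\C^k$. The functions $\omega\mapsto F_z(\omega\zeta)$ and $\omega\mapsto\tilde F_z(\omega\zeta)$ are nonzero at the origin, grow at most exponentially, and have the same zeros. By (F2), $h(\omega\zeta)$ is affine in $\omega$. As $\zeta$ is arbitrary, all terms of degree at least two in the Taylor series of $h$ vanish. Since $H>0$ on $\R^k$, we obtain $H(\zeta)=e^{a+b\cdot\zeta}$ with $a$ and $b$ real.

In the shift case, $H(0)=1$ gives $a=0$. Eq.\ \eqref{eq:factor} then gives $\varphi_\nu(\xi)=e^{\ii b\cdot\xi}\varphi_{\tilde\nu}(\xi)$ on the dense set where $F_z(\ii\xi)\neq0$, and hence everywhere. In the tilt case, it gives $\nu(dx)=e^{a+b\cdot x}\tilde\nu(dx)$, so $M(u)=e^a\tilde M(u+b)$. In both cases $P_{\tilde\nu}^{u+b}=P_\nu^u$ and $\tilde\rho(u+b)=e^a\rho(u)$. Therefore
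\[
E\big[\tilde\rho(\tilde u_s)e^{\zeta\cdot\tilde u_s}\big|Z=z\big]=H(\zeta)F_z(\zeta)=E\big[\tilde\rho(u_s+b)e^{\zeta\cdot(u_s+b)}\big|Z=z\big].
\]
The claim follows from uniqueness of Laplace transforms and $\tilde\rho>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
(i) Take a second structure that satisfies the assumptions and generates the same data. A zero of $H$ in Lemma \ref{lem:divide} would be a zero of $\tilde F_Z$ a.s., contradicting Assumption \ref{a:noise} for that structure. Hence Lemma \ref{lem:divide}(ii) applies. Replacing $(\tilde\nu,\tilde u_s,\tilde u_t)$ by $(\nu,\tilde u_s-b,\tilde u_t-b)$ changes neither the weather distributions nor their means. The two structures thus share $P(\cdot|c)$ and the law of $(Z,c_s)$.

Next, apply Lemma \ref{lem:unmix} with $U=u_t$, $X=x_t$ and $B$ any bounded function of $(Z,x_s)$. This shows that they share the law of $(Z,x_s,c_t)$. Assumption \ref{a:climate} then gives both joint laws in the statement.

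(ii) In each structure, Assumption \ref{a:exog} gives
\begin{equation}\label{eq:moment}
E[\Delta y|Z,x_s]=\lambda+E[g(c_t,x_t)|Z,x_s]-E[g(c_s,x_s)|Z,x_s].
\end{equation}
By (i), the two expectations on the right are taken under laws common to both structures. Subtracting shows that $d=\tilde g-g$ satisfies Eq.\ \eqref{eq:null} with constant $\lambda-\tilde\lambda$.

Conversely, let $d$ satisfy Eq.\ \eqref{eq:null} with constant $\kappa_0$. Put $\tilde g=g+d$, $\tilde\lambda_t=\lambda_t-\kappa_0$, $\tilde\varepsilon_s=\varepsilon_s-d(c_s,x_s)$ and $\tilde\varepsilon_t=\varepsilon_t-d(c_t,x_t)+\kappa_0$, leaving everything else unchanged. This structure satisfies the assumptions and produces the same outcomes.

(iii) Let $d\in\cN$ have constant $\kappa_0$. By Assumption \ref{a:climate} for year $t$,
\begin{equation}\label{eq:null2}
E[\bar d(c_t)|Z,x_s]-E[d(c_s,x_s)|Z,x_s]=\kappa_0.
\end{equation}
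Taking expectations given $Z$ and using Assumption \ref{a:climate} for year $s$ yields $E[\bar d(c_t)-\bar d(c_s)|Z]=\kappa_0$. By (R), $\bar d(c_s)=\bar d(c_t)=\kappa$ a.s., so $\kappa_0=0$. For $d=\tilde g-g$, this says that $\tilde L=L+\kappa$ at the climates of both years and that $\tilde\lambda=\lambda$.

(iv) Eq.\ \eqref{eq:null2} now reads $E[d(c_s,x_s)-\kappa|Z,x_s]=0$. For a box $I\subset\R^k$ with rational vertices, let $b_I(c)=\int_I[d(c,x)-\kappa]P(dx|c)$. Then
\[
E[b_I(c_s)|Z]=E\big[\{d(c_s,x_s)-\kappa\}1\{x_s\in I\}\,\big|\,Z\big]=0.
\]
By (C), $b_I(c_s)=0$ a.s. There are countably many such boxes, and they determine finite signed measures. Hence $d(c_s,x_s)=\kappa$ a.s.
\end{proof}

\subsection{Proof of Proposition \ref{prop:examples}}

\begin{proof}
We begin with three observations. First, a surjective linear image of a regular vector is regular, as is a vector of independent regular variables. Second, if $(V,W)$ is regular and $f_1(V)=f_2(W)$ a.s., then both sides are a.s.\ constant. Indeed, by Fubini's theorem they equal one constant almost everywhere on each open box inside the set of positive density, and connectedness makes these constants agree. Third, if $D(c_s)$ and $D(c_t)$ are each a.s.\ constant, the constants agree, because the two laws are not mutually singular.

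Since (C) implies Assumption \ref{a:noise}, in cases (i) and (ii) it suffices to check (R) and (C).

(i) If $B$ is an integrable function of $(c_s,c_t)$ with $E[B|Z]=0$, then Lemma \ref{lem:unmix} gives $B=E[B|c_\cR]=0$. Taking $B=b(c_s)$ proves (C). Taking $B=D(c_t)-D(c_s)-\kappa_0$ and using the second and third observations proves (R).

(ii) Suppose that $E[b(c_s)|c_{s+1}]=0$. Then $E[b(c_s)e^{\ii\xi\beta c_s}]\varphi_{v_{s+1}}(\xi)=0$ for all $\xi$. The first factor is entire and vanishes near zero, so $b(c_s)=0$. Together with Lemma \ref{lem:unmix}, this proves (C).

Now let $B=D(c_t)-D(c_s)-\kappa_0$ satisfy $E[B|Z]=0$. Lemma \ref{lem:unmix} gives $E[B|c_{s+1},c_{t+1}]=0$, so
\[
E\big[Be^{\ii\xi_1c_{s+1}+\ii\xi_2\beta c_t}\big]\varphi_{v_{t+1}}(\xi_2)=0.
\]
By (F1), $E[B|c_{s+1},c_t]=0$. The Markov property turns this into $D(c_t)-\kappa_0=E[D(c_s)|c_{s+1}]$. Since $t\geq s+2$, the vector $(c_{s+1},c_t)$ is regular, so both sides are constant. The preceding paragraph then shows that $D(c_s)$ is constant, and the third observation gives (R).

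(iii) Condition (C) is immediate. For $d\in\cN$, Eq.\ \eqref{eq:null2} becomes $\bar d(c_t)=d(c_s,x_s)+\kappa_0$ a.s. By the second observation, $d(c_s,x_s)$ and $\bar d(c_t)$ are constant. The first constant is also the value of $\bar d(c_s)$, so the two agree by the third observation.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sharp}}

\begin{proof}
(i), (ii) Let $Z_s,Z_t,v_s,v_s',v_t,v_t'$ be i.i.d.\ with a mean-zero law $\mu$, and let $\delta\neq0$. Put $Z=(Z_s,Z_t)$ and
\[
x_r=Z_r+v_r+v_r',\qquad y_r=\theta_Lx_r-2\delta v_r'.
\]
In the first structure, $c_r=Z_r$, $\theta_S=\theta_L-\delta$ and $\varepsilon_r=\delta(v_r-v_r')$. By symmetry, $E[\varepsilon_r|Z,x_s,x_t]=0$. In the second, $\tilde c_r=Z_r+v_r$, $\tilde\theta_S=\theta_L-2\delta$ and $\tilde\varepsilon_r=0$. Both are linear shift models generating these data, and their extents of adaptation are $\delta$ and $2\delta$. The first satisfies (R) and (C), since $Z_s$ and $Z_t$ are i.i.d.\ and observed.

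If $\mu$ is standard normal, the second also satisfies (R) and (C), by completeness of the normal location family. Only boundedness fails, which proves (i). If $\mu$ is uniform on $[-1,1]$, both satisfy Assumptions \ref{a:exog}--\ref{a:family}, which proves (ii).

(iii) The laws $P(\cdot|c)$ have positive densities $p(x|c)$ with respect to a common nonatomic measure $\mu$, namely Lebesgue measure (shift) or $\nu$ (tilt). Choose a nonzero $q\in L^1(\mu)$ with $\int q\,d\mu=0$, and put $d(c,x)=b(c)q(x)/p(x|c)$. Then $d(c_r,x_r)$ is integrable and $\bar d=0$. For every bounded $h$,
\[
E[d(c_s,x_s)h(Z,x_s)]=\int q(x)E[b(c_s)h(Z,x)]\,\mu(dx)=0.
\]
Thus $d\in\cN$, although $d(c_s,x_s)$ is not a.s.\ zero.

(iv) Let $D$ violate (R), with $E[D(c_t)-D(c_s)|Z]=\kappa_0$. Let $e(c,x)$ be a bounded version of $E[D(c_t)|c_s=c,x_s=x]$. Conditional independence gives $E[D(c_t)|Z,x_s]=E[e(c_s,x_s)|Z,x_s]$. Hence $E[\bar e(c_s)-D(c_s)|Z]=\kappa_0$, and (C) yields $\bar e(c_s)=D(c_s)+\kappa_0$. Put $d(c,x)=D(c)+e(c,x)-\bar e(c)$. Then $\bar d=D$ and $d(c_s,x_s)=e(c_s,x_s)-\kappa_0$, so Eq.\ \eqref{eq:null2} holds and $d\in\cN$. Since $\bar d(c_s)$ and $\bar d(c_t)$ do not equal a common constant, $\cN$ is not trivial.
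\end{proof}

\subsection{Proof of Theorem \ref{thm:het}}

\begin{proof}
Every admissible structure satisfies Assumption \ref{a:climate}. It also satisfies (C), and hence Assumption \ref{a:noise}, by the argument for Proposition \ref{prop:examples}(i). The proof of Theorem \ref{thm:main}(i) uses no outcomes, so $P(\cdot|c)$ is identified and we may take $\nu$ as known. Lemma \ref{lem:unmix}, with $B=1$ and the years $\cR\cup\{s,t\}$, identifies the law of $(c_\cR,c_s,c_t)$.

Define $m(c_\cR,x)=E[L_i(c_t)-g_i(c_s,x)|c_\cR]$. For a rational box $I$, put
\[
B_I=\int_I\big[L_i(c_t)-g_i(c_s,x)\big]P(dx|c_s).
\]
Given $\eta_i$ and the climate path, $Z$, $x_s$ and $x_t$ are independent. Together with Assumption \ref{a:exog}, this gives $E[\Delta y\,1\{x_s\in I\}|Z]=E[B_I|Z]$. By Lemma \ref{lem:unmix}, $E[B_I|c_\cR]$ is identified. Since $c_s$ is a function of $c_\cR$, it equals $\int_Im(c_\cR,x)P(dx|c_s)$. Varying $I$ identifies $m(c_\cR,x)$ for $P(\cdot|c_s)$-almost every $x$.

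Integrating $m$ against $P(\cdot|c_s)$ gives (i). Integrating it against $P(\cdot|c_t)$ gives (ii). Under the conditions of (iii),
\[
m(c_\cR,x)=E[\theta_{L,i}|c_\cR](c_t-c_s)-E[\theta_{S,i}|c_\cR](x-c_s).
\]
The slope and intercept are identified because $P(\cdot|c_s)$ is nondegenerate. As $c_t\neq c_s$, both conditional means are identified, and averaging over $c_\cR$ completes the proof.
\end{proof}

\section{Proofs of the estimation and testing results}

\subsection{Proof of Theorem \ref{thm:est}}

\begin{proof}
Let $\vartheta_0\in\Theta$ be the truth. Give $\Theta$ the weak topology in $(\nu,Q)$ and the uniform topology in $(g,\lambda)$.

\emph{Step 1: $\Theta$ is compact and $\psi$ is continuous.} The map $(\nu,u)\mapsto P_\nu^u$ is weakly continuous on a compact set. Hence, for continuous $h$, the integral $\int h(z,u,x)P_\nu^u(dx)$ is uniformly continuous in $(\nu,z,u)$. The first restriction in Eq.\ \eqref{eq:Theta} says that $E_Q[h(Z,u_s,x_s)]$ equals the $Q$-mean of this integral for every continuous $h$. It is therefore closed, and so is the second. Thus $\Theta$ is compact. The mean of $P_\nu^u$ and the weight $\rho(u)$ are also continuous in $(\nu,u)$. It follows that $\psi_\vartheta(\xi)$ and $f_\vartheta(\zeta)$ are continuous in $\vartheta$. By bounded convergence, $\psi_\vartheta$ is continuous in $\|\cdot\|$.

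\emph{Step 2: $J$ is continuous.} Let $K=\max_{u\in\mathcal K}|u|$. The function $v_\vartheta=\log|f_\vartheta|$ is subharmonic on $\C^k$, with $v_\vartheta(0)=0$ and $v_\vartheta(\zeta)\leq K|\zeta|$. Its mean over the sphere of radius $R$ is thus nonnegative, so the mean of $|v_\vartheta|$ there is at most $2KR$. Hence $J$ is finite, and the contribution of $\{|\zeta|>R\}$ tends to zero uniformly in $\vartheta$ as $R\to\infty$.

Let $\vartheta_m\to\vartheta$. A sequence of subharmonic functions that is locally uniformly bounded above, and does not tend to $-\infty$ locally uniformly, has a subsequence converging in $L^1_{loc}$ \citep[Theorem 4.1.9]{hormander1990}. This applies to every subsequence of $v_{\vartheta_m}$, and pointwise convergence identifies the limit as $v_\vartheta$. So $v_{\vartheta_m}\to v_\vartheta$ in $L^1_{loc}$, and $J(\vartheta_m)\to J(\vartheta)$.

\emph{Step 3: the population problem recovers the truth.} Suppose that $\psi_\vartheta=\psi_{\vartheta_0}$ and $J(\vartheta)\leq J(\vartheta_0)$. By Fourier uniqueness, $\vartheta$ reproduces the law of $(Z,x_s,x_t)$ and satisfies Eq.\ \eqref{eq:moment}. Averaging Lemma \ref{lem:divide}(i) over $z$ gives $f_\vartheta=f_{\vartheta_0}H/H(0)$. By rotation invariance of $\gamma$ and Jensen's formula,
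\[
J(\vartheta)-J(\vartheta_0)=\int\frac1{2\pi}\int_0^{2\pi}\log\left|\frac{H(e^{\ii\phi}\zeta)}{H(0)}\right|d\phi\,\gamma(d\zeta)
=\int\sum_{|\omega|<1:\,H(\omega\zeta)=0}\log\frac1{|\omega|}\ \gamma(d\zeta),
\]
where zeros are counted with multiplicity. Suppose that $H(\zeta_0)=0$. Since $H(0)\neq0$, Hurwitz's theorem shows that $\omega\mapsto H(\omega\zeta)$ has a zero near $1/2$ for all $\zeta$ near $2\zeta_0$. The right side is then strictly positive, a contradiction.

So $H$ has no zeros, and the proofs of Theorem \ref{thm:main}(i)--(ii) apply to $\vartheta$. It has the true weather family and the true laws of $(c_r,x_r)$, and $g_\vartheta-g\in\cN$. Define $\kappa(\vartheta)=E[(g_\vartheta-g)(c_s,x_s)]$ under the true law. Since $\cN$ is trivial, $\lambda_\vartheta=\lambda$ and $L_\vartheta(c_r)-\kappa(\vartheta)=L(c_r)$ a.s. Moreover, by continuity, $g_\vartheta-\kappa(\vartheta)=g$ on the support of $(c_s,x_s)$.

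\emph{Step 4: consistency.} Let $e(\vartheta)$ be the sum of the errors in the statement, with $\kappa(\vartheta)$ in place of $\hat\kappa$ and laws compared in the Prokhorov metric. It is continuous on $\Theta$. Fix $\epsilon>0$. By Steps 1--3, there is $\epsilon'>0$ such that $\|\psi_\vartheta-\psi_{\vartheta_0}\|\geq\epsilon'$ on the compact set $\{e\geq\epsilon,\ J\leq J(\vartheta_0)\}$.

By Assumption \ref{a:exog}, $\hat\psi$ is unbiased for $\psi_{\vartheta_0}$, and $E\|\hat\psi-\psi_{\vartheta_0}\|^2\leq(1+E[(\Delta y)^2])/n$. Hence $\vartheta_0$ is feasible with probability approaching one. On that event a minimizer exists, and every minimizer satisfies $J(\hat\vartheta)\leq J(\vartheta_0)$ and $\|\psi_{\hat\vartheta}-\psi_{\vartheta_0}\|\leq2a_n$. Once $2a_n<\epsilon'$, this forces $e(\hat\vartheta)<\epsilon$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:test}}

\begin{proof}
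By Eq.\ \eqref{eq:moment}, statement (i) says that $d(c,x)=g(c,x)-f(x)$ belongs to $\cN$. The proof that $\cN$ is trivial in Theorem \ref{thm:main}(iii)--(iv) uses only Assumption \ref{a:climate}, (R) and (C), so (ii) follows. Conversely, (ii) gives Eq.\ \eqref{eq:null2} with $\kappa_0=0$, so $d\in\cN$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lin}}

\begin{proof}
(i) The model gives $\Delta y-\theta_L\Delta x=\lambda+\delta(w_s-w_t)+\Delta\varepsilon$. By Assumption \ref{a:climate}, $E[w_t|Z,x_s]=0$ and $E[w_s|Z,c_s]=0$. Therefore
\begin{equation}\label{eq:resid}
E[\Delta y-\theta_L\Delta x-\lambda\,|\,Z,x_s]=\delta E[w_s|Z,x_s].
\end{equation}
Taking covariances with $h$ gives the first formula. Taking covariances with $x_s$ gives the second, since $Cov(x_s,w_s)=Var(w_s)$. Taking means identifies $\lambda$.

(ii), (iii) Consider a second structure generating the same data. By (i), it has the same $\theta_L$ and $\lambda$, and $\tilde\delta$ has the sign of $\delta$. If $\delta=0$ we are done, so let $p=\delta/\tilde\delta>0$. Write $c=c_s$ and $w=w_s$, which are independent.

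Multiplying Eq.\ \eqref{eq:resid} by $e^{\ii\xi x_s}$ and taking means shows that $\delta\varphi_c\varphi_w'$ is the same in both structures. So is $\varphi_c\varphi_w$, the characteristic function of $x_s$. Dividing and integrating gives, near zero,
\begin{equation}\label{eq:power}
\log\varphi_{\tilde w}=p\log\varphi_w,\qquad(1-p)\log\varphi_w=\log\varphi_{\tilde c}-\log\varphi_c.
\end{equation}

Suppose that $p\neq1$. As $c$ and $\tilde c$ are bounded, $\varphi_w$ is analytic at zero. By \citet[Theorem 7.1.1]{lukacs1970}, the moment generating function $M_w$ is then finite on an open interval around zero, and any finite endpoint of the maximal such interval is a singularity of $M_w$. On that interval, Eq.\ \eqref{eq:power} gives $M_w=(M_{\tilde c}/M_c)^{1/(1-p)}$. The right side is analytic at every real point, so the interval is $\R$. The same identity gives $\log M_w(a)\leq K|a|$ for some $K$ and all real $a$, so $w$ is bounded. This proves (ii).

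Now let $w$ be bounded. Then $x_s$ is bounded, and so is $\tilde w$. The entire function $M_w$ has a zero, since otherwise (F2) would make $w$ degenerate. By Eq.\ \eqref{eq:power}, $M_{\tilde w}'/M_{\tilde w}=pM_w'/M_w$ as meromorphic functions on $\C$. Comparing residues shows that $pm$ is an integer for every multiplicity $m$ of a zero of $M_w$. Since $N$ is an integer combination of these multiplicities, $j=pN$ is a positive integer.

Finally, the width of $w$ is $\lim_{a\to\infty}[\log M_w(a)+\log M_w(-a)]/a$, so the width of $\tilde w$ is $p$ times that of $w$. It cannot exceed the width of $x_s$ given $Z$, which is the width of $c$ given $Z$ plus that of $w$. Hence $p\leq1+\ell$, and $\tilde\delta=N\delta/j$ with $1\leq j\leq N(1+\ell)$.
\end{proof}

\end{document}
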